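\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\dt}[1]{\det\nolimits_{#1}}

\begin{document}

\title{The magnetization exponent at a marginal defect\\ in the planar Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the square lattice Ising model whose couplings differ from the critical value by a multiple of the inverse distance to the origin, with an arbitrary dependence on the direction. We prove that the magnetization at the origin has a critical exponent, and express it through the discriminant of a periodic Dirac operator. For radial defects this establishes the continuously varying exponent predicted in 1991 by Bariev and Peschel and by Turban. For other shapes only the first order in the amplitude had been predicted.
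\end{abstract}

\section{Introduction}

Let $B_R$ be the set of points of $\Z^2\subset\C$ of modulus at most $R$. Let $E_R$ be the set of nearest-neighbor edges with both ends in $B_R$, and $\partial B_R$ the set of points of $B_R$ with a neighbor outside. Given couplings $K_e>0$, the Ising model with plus boundary condition assigns the weight
$$
\exp\Big(\sum_{e=uv\in E_R}K_e\sigma_u\sigma_v\Big)
$$
to each $\sigma\in\{\pm1\}^{B_R}$ which equals $1$ on $\partial B_R$. Write $M_R=\langle\sigma_0\rangle$ for the magnetization at the origin. If every $K_e$ equals $K_c=\frac12\log(1+\sqrt2)$, then $M_R\sim CR^{-1/8}$ \cite{CHI1}.

Identify an edge with its midpoint. We are concerned with couplings of the form
\begin{equation}\label{K}
K_e=K_c+\frac{m(\arg e)+o(1)}{4|e|},\qquad |e|\to\infty .
\end{equation}
Here $m$ is a \emph{profile}, by which we mean a real Riemann integrable function on $\R/2\pi\Z$. Its mean is denoted by $\bar m$. The correlation length of the homogeneous model is of order $|K-K_c|^{-1}$, so the perturbation (\ref{K}) has the same strength on every scale. It is called a marginal extended defect. Three examples are the following.

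\medskip\noindent
\emph{Radial defect.} The profile is a constant $4A$, so that $K_e\approx K_c+A/|e|$ \cite{BP,Tu}.

\medskip\noindent
\emph{Elliptic defect.} The profile is $4A(\sin^2\theta+\kappa\cos^2\theta)^{-1/2}$ with $\kappa>0$. Defects of this symmetry interpolate between a point and a line \cite{TB}.

\medskip\noindent
\emph{Dipolar defect.} The profile is $4A\sin\theta$, as for the dilatation around an edge dislocation. One half-plane is colder than critical and the other is hotter.

\medskip
The problem is to find the exponent which replaces $1/8$. For the radial defect an answer was proposed by Bariev and Peschel \cite{BP} and by Turban \cite{Tu}. They assume that the perturbed model is conformally covariant, map it to a cylinder at a constant off-critical temperature, and read off the exponent from the lowest gap of the transfer matrix. Related models were solved by corner transfer matrices in the extreme anisotropic limit; see \cite[Sec.~8]{IPT} and \cite{KTI}. Turban and Berche \cite{TB} introduced defects of general shape and computed their exponents to first order in perturbation theory.

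On the rigorous side, spin correlations are known to converge at criticality \cite{CHI1,CHI2} and in the scaling limit with constant mass \cite{Pa,CIM}. Continuum correlations with a smooth variable mass are constructed in \cite{PVW}. The mass corresponding to (\ref{K}) is singular at the very point where the spin sits, and all scales between $1$ and $R$ contribute. To our knowledge the exponent of the lattice model (\ref{K}) had not been established for any nontrivial profile.

To state the result, let $\Delta_m(k)=\tr Y(2\pi)$, where
\begin{equation}\label{hill}
Y'(\theta)=\begin{pmatrix}m(\theta)&k\\ k&-m(\theta)\end{pmatrix}Y(\theta),\qquad Y(0)=I .
\end{equation}
Let $\lambda(m)$ be the minimum of $\|f'+mf\|_2/\|f\|_2$ over nonzero $2\pi$-periodic $f\in H^1$. Define
\begin{equation}\label{x}
x(m)=\frac1{2\pi}\int_0^\infty\log\frac{\Delta_m(k)+2}{\Delta_m(k)-2}\,dk+\lambda(m)\,\mathbf 1_{\{\bar m<0\}} .
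\end{equation}

\begin{theorem}\label{thm1}
For every profile $m$ and all positive couplings satisfying (\ref{K}),
$$
M_R=R^{-x(m)+o(1)},\qquad R\to\infty .
$$
\end{theorem}

No smallness or sign condition is imposed on $m$. For the radial defect, (\ref{x}) becomes
\begin{equation}\label{radial}
x(4A)=\frac1\pi\int_0^\infty\log\coth\big(\pi\sqrt{k^2+16A^2}\big)\,dk+\max\{-4A,0\}.
\end{equation}
This is the scaling function of the lowest gap on a cylinder, as predicted. It equals $1/8$ at $A=0$ and takes every value in $(0,\infty)$. We shall also see that $x(m)<x(\bar m)$ unless $m$ is constant almost everywhere. In particular the dipolar defect has exponent strictly less than $1/8$ for every $A\ne0$.

The same exponent governs the local spontaneous magnetization. Let $M_\infty(\eta)$ be the limit of $M_R$ as $R\to\infty$ for the couplings $K_e+\eta$.

\begin{theorem}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, $M_\infty(\eta)=\eta^{x(m)+o(1)}$ as $\eta\downarrow0$.
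\end{theorem}

Crossing estimates reduce both theorems to a defect confined to one annulus. Its effect on the magnetization is given by a ratio of two determinants $\det(I+L)$, where $L$ is linear in $m$. These matrices are bounded in the Schatten class $\mathcal C_4$, but not in trace norm. In Szeg\H{o}-type theorems one handles such a situation by splitting off a regularized determinant and evaluating the remaining traces; see \cite[Thm.~4.4]{ER} for Hilbert--Schmidt perturbations of Toeplitz matrices. We make the same splitting, but the traces need not be evaluated. They form a cubic polynomial in $m$, and the fact that a magnetization cannot exceed $1$ is enough to determine its contribution.

Section 2 records the properties of $x(m)$, and Section 3 the crossing estimates. Section 4 passes from the lattice to regularized determinants on a cylinder, whose asymptotics are found in Section 5. The theorems are proved in Section 6.

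Two limitations should be mentioned. We obtain the exponent but not the factor $R^{o(1)}$. Also, profiles are bounded, so defects concentrated on lines fall outside our setting.

\section{On the exponent}

\begin{proposition}\label{p2}
For every profile $m$ the following hold.
\begin{itemize}
\item[(i)] $0<x(m)\le x(\bar m)<\infty$, and $x(m)=x(\bar m)$ only if $m=\bar m$ almost everywhere.
\item[(ii)] $x(0)=1/8$, and $x(m)\le1/8$ if $\bar m\ge0$.
\item[(iii)] The function $c\mapsto x(m+c)$ is continuous on $\R$.
\end{itemize}
\end{proposition}

\begin{proof}
Expanding (\ref{hill}) in powers of $k$ gives
$$
\Delta_m(k)=\sum_{j\ \mathrm{even}}k^j\int_{0<\theta_1<\dots<\theta_j<2\pi}2\cosh\Big(\int_0^{2\pi}m(\theta)s(\theta)\,d\theta\Big)\,d\theta_1\cdots d\theta_j,
$$
where $s=\pm1$ changes sign at the points $\theta_i$. Each coefficient is a convex function of $m$ and is invariant under rotations of the circle. Averaging over rotations, we obtain
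\begin{equation}\label{jensen}
\Delta_m(k)\ge\Delta_{\bar m}(k)=2\cosh\big(2\pi\sqrt{k^2+\bar m^2}\big)\ge2\cosh2\pi k .
\end{equation}
Equality in the term $j=2$ requires that the integral of $m$ over an arc depend only on the length of the arc, that is, $m=\bar m$ almost everywhere. The test function $f(\theta)=\exp\int_0^\theta(\bar m-m)$ shows that $\lambda(m)\le|\bar m|=\lambda(\bar m)$. This proves (i) and (\ref{radial}). Part (ii) follows from $\int_0^\infty\log\coth u\,du=\pi^2/8$.

For (iii), the integral in (\ref{x}) is continuous in $c$ by (\ref{jensen}) and dominated convergence. The function $\lambda(m+c)$ is Lipschitz and vanishes at $c=-\bar m$.
\end{proof}

\section{Crossing estimates and gluing}

We use the random-cluster model with cluster weight $2$ and edge parameters $1-\ee^{-2K_e}$. See \cite{Gr} for the FKG inequality, the domain Markov property, and monotonicity in the parameters and boundary conditions.

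For $0\le r_1<r_2$, take this model on $B_{r_2}$ with wired boundary, and condition all edges of $E_{r_1}$ to be open. Let $q(r_1,r_2)$ be the probability that $B_{r_1}$ is then connected to $\partial B_{r_2}$. This number depends only on the couplings in $E_{r_2}\setminus E_{r_1}$. It increases with them and decreases with $r_2$, so that $q(r_1,\infty)$ is defined. By the Edwards--Sokal coupling, $M_R=q(0,R)$. It follows that changing finitely many positive couplings changes $M_R$ by a factor bounded away from $0$ and $\infty$.

We need the near-critical crossing bound of Duminil-Copin, Garban and Pete \cite[Thm.~1.3]{DGP}. Consider a rectangle with sides comparable to $n$, and a constant coupling within $C_0/n$ of $K_c$. Then, under every boundary condition, the probability of an open crossing is bounded below in terms of $C_0$ and the aspect ratio. By monotonicity the same holds whenever $K_e\ge K_c-C_0/n$ throughout the rectangle. The next lemma is a standard consequence.

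\begin{lemma}\label{glue}
Let $0\le r_1<r_2<r_3\le\infty$. For all couplings,
\begin{equation}\label{up}
q(r_1,r_3)\le q(r_1,r_2)\,q(r_2,r_3).
\end{equation}
Suppose that $4r_1\le r_2\le r_3/4$ and that $K_e\ge K_c-C_0/r_2$ on $E_{4r_2}\setminus E_{r_2/4}$. Then, for $r_2$ large in terms of $C_0$,
\begin{equation}\label{low}
q(r_1,r_3)\ge c\,q(r_1,r_2)\,q(r_2,r_3),\qquad c=c(C_0)>0 .
\end{equation}
\end{lemma}

\begin{proof}
Work under the measure defining $q(r_1,r_3)$, with $r_3$ finite. By FKG, $B_{r_2}$ is connected to $\partial B_{r_3}$ with probability at most $q(r_2,r_3)$. Given the edges outside $E_{r_2}$, the set $B_{r_1}$ is connected to $\partial B_{r_2}$ with probability at most $q(r_1,r_2)$. This is (\ref{up}).

For (\ref{low}), the crossing bound and FKG give an open circuit around the origin in $E_{r_2}\setminus E_{r_2/2}$ with probability at least $c$. Inside the outermost such circuit the measure is wired, so $B_{r_1}$ is connected to it with conditional probability at least $q(r_1,r_2)$. Likewise, with probability at least $c\,q(r_2,r_3)$, some open circuit around the origin in $E_{2r_2}\setminus E_{r_2}$ is connected to $\partial B_{r_3}$. Finally, $B_{r_2/2}$ is connected to $\partial B_{2r_2}$ with probability at least $c$. These three events are increasing, and together they connect $B_{r_1}$ to $\partial B_{r_3}$. Apply FKG.
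\end{proof}

\section{Reduction to regularized determinants}

For $e=uv$ put $\eps_e=\sigma_u\sigma_v-2^{-1/2}$. Then $\exp(h\sigma_u\sigma_v)$ is a positive multiple of $1+\tau\eps_e$, where $\tau=\tanh h/(1+2^{-1/2}\tanh h)$. Define $K_e[m]=K_c+h_e$ by requiring that
$$
\tau_e=\frac{m(\arg e)}{4|e|}
$$
for large $|e|$, and put $K_e[m]=K_c$ on the finitely many other edges. Since $h=\tau+O(\tau^2)$, these couplings satisfy (\ref{K}).

Fix $T\ge2$ and let $\mathcal A_r=E_{\ee^Tr}\setminus E_r$. For $\nu\in\{0,1\}$ and $X\subset\mathcal A_r$, consider the correlations of the \emph{critical} model in $B_R$,
$$
C_\nu(X)=\Big\langle\sigma_0^\nu\prod_{e\in X}\eps_e\Big\rangle\Big/\langle\sigma_0^\nu\rangle .
$$
We use the cylinder coordinate $w=t+i\theta=\log(e/r)$, and set
$$
g_0(w)=\frac1{2\sinh(w/2)},\qquad g_1(w)=\frac12\coth\frac w2,\qquad
\Gamma_\nu(w)=\begin{pmatrix}-\overline{g_\nu(w)}&\nu/2\\-\nu/2&g_\nu(w)\end{pmatrix},
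$$
with the convention $g_\nu(0)=0$. The next proposition states the results of Chelkak, Hongler and Izyurov \cite{CHI2} in the form we need.

\begin{proposition}\label{chi}
One can choose $R=R(r)$, with $R(r)/r\to\infty$, so that the following hold as $r\to\infty$.
\begin{itemize}
\item[(i)] There is a real antisymmetric matrix with $2\times2$ blocks $\Gamma^r_\nu(e,e')$, $e,e'\in\mathcal A_r$, such that for all $X\subset\mathcal A_r$,
$$
C_\nu(X)=\Pf\big(\Gamma^r_\nu(e,e')\big)_{e,e'\in X},\qquad
\|\Gamma^r_\nu(e,e')\|\le\frac{C_T}{1+|e-e'|}.
$$
\item[(ii)] If the coordinates of $e_1,\dots,e_n\in\mathcal A_r$ tend to distinct points $w_1,\dots,w_n$ of the cylinder, then
$$
C_\nu(\{e_1,\dots,e_n\})\prod_{j=1}^n\pi|e_j|\ \longrightarrow\ \Pf\big(\Gamma_\nu(w_i-w_j)\big)_{i,j=1}^n .
$$
\end{itemize}
\end{proposition}

\begin{proof}
First keep $R/r$ fixed. Mixed correlations of spins and energies converge by \cite[Thm.~1.3]{CHI2}. For edges of unit length and our $\eps_e$, the lattice constant of the energy is $1/\pi$. The limits are explicit in simply connected domains \cite[Sec.~7]{CHI2}. For the disk, the limit of the left side in (ii) is $\Pf(g_\nu(u_a-u_b))_{a,b=1}^{2n}$, where $u_{2j}=w_j-\log(R/r)$ and $u_{2j-1}=-\overline{u_{2j}}$. Since $g_\nu$ is odd and $g_\nu(u)\to\nu/2$ as $\operatorname{Re}u\to+\infty$, this tends to the right side in (ii) as $R/r\to\infty$.

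For (i), write $\sigma_u\sigma_v$ as the product of the two corner fermions $\sigma_u\mu_f$ and $\sigma_v\mu_f$, where $\mu_f$ is the disorder variable at a face $f$ adjacent to $uv$. In a chessboard coloring, take $f$ black for horizontal edges and white for vertical ones. Then distinct edges use distinct corners. Fermion correlations, with or without the insertion of $\sigma_0$, are Pfaffians of two-point functions; see \cite[Sec.~2]{CHI2} or \cite{CCK}. Subtracting $2^{-1/2}$ changes only the diagonal blocks.

The two-point function of corners $z,z'$ is $O(1/r)$ when $|z-z'|\ge r/4$, by its convergence \cite[Sec.~3]{CHI2}. At shorter distances, subtract the discrete Cauchy kernel with the same singularity at $z'$, which is $O(1/|z-z'|)$. The difference is s-holomorphic in the disk $|z-z'|\le r/2$, and so is $O(1/r)$ by the maximum principle. This gives the bound in (i). The continuum limits stay bounded as $R/r$ grows, so one constant $C_T$ serves for every large value of $R/r$ once $r$ is large enough. It remains to let $R(r)/r$ tend to infinity sufficiently slowly.
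\end{proof}

Consider the magnetization in $B_{R(r)}$ with couplings $K_e[m]$ on $\mathcal A_r$ and $K_c$ elsewhere. Let $\rho_{r,T}(m)$ be its ratio to the critical magnetization in $B_{R(r)}$. Thus
\begin{equation}\label{rho}
\rho_{r,T}(m)=\frac{Z_1}{Z_0},\qquad Z_\nu=\sum_{X\subset\mathcal A_r}C_\nu(X)\prod_{e\in X}\tau_e .
\end{equation}

On $L^2([0,T]\times[0,2\pi];\C^2)$ let $G_\nu$ be the integral operator with kernel $G_\nu(w-w')$, and $V$ the multiplication operator, given by
$$
G_\nu(w)=\frac1{2\pi}\begin{pmatrix}g_\nu(w)&\nu/2\\ \nu/2&\overline{g_\nu(w)}\end{pmatrix},\qquad
V=m(\theta)S,\qquad S=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
On a bounded planar set, the square of the operator with kernel $|z-z'|^{-1}$ has a logarithmic kernel and is Hilbert--Schmidt. Hence $G_\nu\in\mathcal C_4$, and we may define
$$
D_\nu(T,m)=\dt4(I+G_\nu V).
$$
Recall from \cite[Ch.~9]{Si} that $\dt4(I+L)$ is continuous on $\mathcal C_4$, is bounded by $\exp(C\|L\|_4^4)$, and vanishes exactly when $I+L$ is not injective. For matrices it equals $\det(I+L)\exp\tr(-L+L^2/2-L^3/3)$. We show in Lemma \ref{nonzero} that $D_\nu$ never vanishes.

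By a \emph{cubic} we mean a function $p(m)=p_0+p_1(m)+p_2(m)+p_3(m)$ of profiles, where $p_j$ is the restriction to the diagonal of a real $j$-linear form. A \emph{null combination} is a finitely supported real function $\alpha$ on the set of profiles such that
$$
\alpha[F]:=\sum_m\alpha(m)F(m)
$$
vanishes whenever $F$ is a cubic.

\begin{proposition}\label{lattice}
For every null combination $\alpha$ and every $T\ge2$,
$$
\lim_{r\to\infty}\alpha[\log\rho_{r,T}]=\tfrac12\,\alpha\big[\log|D_1(T,\cdot)|-\log|D_0(T,\cdot)|\big].
$$
\end{proposition}

\begin{proof}
Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and let $L_\nu$ be the matrix with blocks $\tau_eJ^{-1}\Gamma_\nu^r(e,e')$. The expansion of a Pfaffian in principal minors gives
\begin{equation}\label{Zdet}
Z_\nu^2=\det(I+L_\nu).
\end{equation}
Since $L_\nu$ is linear in $m$, the difference between $2\log Z_\nu$ and $\log|\dt4(I+L_\nu)|$ is a cubic. It therefore suffices to prove that $\dt4(I+L_\nu)\to D_\nu(T,m)$.

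For $j\ge4$, write $\tr L_\nu^j$ as a sum over $e_1,\dots,e_j$, symmetrize the summand, and regard the sum as the integral of a step function of $z_i=e_i/r$. By Proposition \ref{chi}(i) this function is dominated by $C^j\prod_i|z_i-z_{i+1}|^{-1}$, with $z_{j+1}=z_1$, which is integrable. The same bound shows that $\|L_\nu\|_4$ stays bounded.

To find the pointwise limit, take logarithms in (\ref{Zdet}), treating the $\tau_e$ as independent formal variables. Compare the coefficients of $\tau_{e_1}\cdots\tau_{e_j}$ for distinct edges. This expresses the symmetrization of $\tr\prod_iJ^{-1}\Gamma^r_\nu(e_i,e_{i+1})$ as a universal polynomial in the numbers $C_\nu(X)$, $X\subset\{e_1,\dots,e_j\}$. The same identity holds for the matrix $(\Gamma_\nu(w_i-w_l))_{i,l}$ and its Pfaffian minors. By Proposition \ref{chi}(ii), we may thus replace $\Gamma_\nu^r$ by $\Gamma_\nu$ in the limit, with a factor $1/(\pi|e_i|)$ for each edge.

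There are two edges per unit area and $m$ is continuous almost everywhere. So the weights $\tau_e/(\pi|e|)$ turn into the measure $m(\theta)\,dt\,d\theta/2\pi$. Moreover, conjugation by $\operatorname{diag}(1,-1)$ takes $J^{-1}\Gamma_\nu(w)$ to $2\pi G_\nu(w)S$. Dominated convergence now gives
$$
\tr L_\nu^j\to\tr(G_\nu V)^j,\qquad j\ge4 .
$$
Hence $\dt4(I+\zeta L_\nu)\to\dt4(I+\zeta G_\nu V)$ for small $|\zeta|$. These entire functions of $\zeta$ are locally uniformly bounded, so Vitali's theorem gives convergence at $\zeta=1$.
\end{proof}

\section{Asymptotics on the cylinder}

Functions of $\theta$ are taken to be antiperiodic if $\nu=0$ and periodic if $\nu=1$. We mostly suppress $\nu$. For $t>0$ we have
$$
g_0(w)=\sum_{n=1/2,3/2,\dots}\ee^{-nw},\qquad g_1(w)=\frac12+\sum_{n=1}^\infty\ee^{-nw},
$$
and both functions are odd. Therefore $G_\nu$ is the restriction to $[0,T]$ of convolution in $t$ with
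\begin{equation}\label{green}
\ee^{-tH_0}\big(P\,\mathbf 1_{t>0}-(I-P)\,\mathbf 1_{t<0}\big),\qquad H_0=\operatorname{diag}(i\partial_\theta,-i\partial_\theta).
\end{equation}
Here $P$ is the orthogonal projection onto the positive spectral subspace of $H_0$, to which the constant vector $(1,1)$ is added when $\nu=1$. After conjugation by a constant unitary matrix commuting with $S$, we may assume that
$$
H:=H_0+V=\begin{pmatrix}0&B^*\\B&0\end{pmatrix},\qquad B=\partial_\theta+m .
$$
The range of $P$ is then the graph $\{(f,U_0f)\}$, where $U_0=\partial_\theta|\partial_\theta|^{-1}$ on the nonconstant Fourier modes and $U_0=1$ on constants.

\begin{lemma}\label{nonzero}
$D_\nu(T,m)\ne0$ for all $T$ and $m$.
\end{lemma}

\begin{proof}
Suppose that $y=-G_\nu Vy$. By (\ref{green}), $y$ is a continuous $L^2$-valued weak solution of $y'+Hy=0$ on $[0,T]$, with $Py(0)=0$ and $(I-P)y(T)=0$. Expand $y$ in an orthonormal eigenbasis of $H$, with eigenvalues $\mu_j$. Then $0=\langle y(0),y(T)\rangle=\sum_j\ee^{-T\mu_j}|y_j(0)|^2$, so $y=0$.
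\end{proof}

The eigenvalues of $H$ are $\pm s_j$, where $s_1\le s_2\le\cdots$ are the singular values of $B$. The function $\exp(-\int m)$ is never antiperiodic, and is periodic only if $\bar m=0$. So $s_1>0$ unless $\nu=1$ and $\bar m=0$. For $\nu=1$ we have $s_1=\lambda(m)<s_2$, as for the ground state of any Hill operator. Indeed, if a real $f$ minimizes $\|Bf\|/\|f\|$, then so does $|f|$, and this forces $f$ to have no zeros.

Suppose that $\bar m\ne0$. Call the case $\nu=1$, $\bar m<0$ \emph{exceptional}. Let $Q$ be the projection onto the positive spectral subspace of $H$, except that in the exceptional case the eigenvector for $s_1$ is replaced by the one for $-s_1$.

Let $\Pi_N$ be the projection onto the Fourier modes $|n|\le N$, and put $V^N=\Pi_NV\Pi_N$ and $H^N=H_0+V^N$. The resolvent of $H_0$ is Hilbert--Schmidt and $V^N\to V$ strongly. Hence the resolvents of $H^N$ converge to those of $H$ in Hilbert--Schmidt norm. For large $N$ we define $Q^N$ from $H^N$ in the same way as $Q$.

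The next lemma shows that
$$
\omega_\nu(m)=\det\big(I-P(P-Q)^2P\big)
$$
is well defined. It is the determinant of $PQP$ on the range of $P$. Call $m$ \emph{regular} if $\bar m\ne0$ and $\omega_0(m)\omega_1(m)\ne0$. We also count $m=0$ as regular, with $Q=Q^N=P$.

\begin{lemma}\label{regular}
\begin{itemize}
\item[(a)] If $\bar m\ne0$, then $Q-P\in\mathcal C_2$ and $\|Q^N-Q\|_2\to0$.
\item[(b)] If $\inf m>0$, then $m$ is regular.
\item[(c)] For every profile $m$, the profile $m+c$ is regular for all real $c$ outside a discrete set.
\end{itemize}
\end{lemma}

\begin{proof}
(a): If $\gamma\in\R$ lies outside the spectra of $H$ and $H_0$, then
\begin{equation}\label{proj}
\mathbf 1_{H>\gamma}-\mathbf 1_{H_0>\gamma}=-\frac1{2\pi}\int_\R(H-\gamma+ik)^{-1}V(H_0-\gamma+ik)^{-1}\,dk .
\end{equation}
The integrand has Hilbert--Schmidt norm $O((1+|k|)^{-3/2})$. The same is true with $H^N,V^N$ in place of $H,V$, uniformly for large $N$. Now use dominated convergence, and note that $Q$ and $P$ differ from the projections in (\ref{proj}) by finitely many eigenprojections.

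(b): Let $B=U|B|$ be the polar decomposition. The kernel of $Q$ is $\{(f,-Uf)\}$. So $\omega_\nu(m)=0$ would give a nonzero $f$ with $(U+U_0)f=0$. We have $\operatorname{Re}\langle f,U_0f\rangle\ge0$. On the other hand,
$$
Uf=\frac2\pi\int_0^\infty By_k\,dk,\qquad y_k=(B^*B+k^2)^{-1}f,
$$
and since $\partial_\theta$ is skew-adjoint,
$$
\operatorname{Re}\langle f,By_k\rangle=\int_0^{2\pi} m\,\big(|By_k|^2+k^2|y_k|^2\big)\,d\theta>0 .
$$
This is a contradiction.

(c): Let $Q_c$ be the projection $Q$ for the profile $m+c$. We claim that $c\mapsto Q_c-P$ extends to a real analytic map $\R\to\mathcal C_2$. By (\ref{proj}) and analytic perturbation theory \cite[Ch.~VII]{Ka}, the only point at issue is $c_0=-\bar m$ for $\nu=1$.

At that point the kernel of $H$ is spanned by $(\ee^{-b},0)$ and $(0,\ee^{b})$, where $b'=m+c_0$. The compression of $\partial_cH=S$ to this kernel is off-diagonal and nonzero. So the two analytic eigenvalue branches through $0$ have opposite nonzero slopes. One of them equals $s_1$ for $c>c_0$ and $-s_1$ for $c<c_0$, and its eigenprojection is analytic. This is the branch used in $Q_c$, which proves the claim.

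Thus $\omega_\nu(m+c)$ is real analytic in $c$. By (b) it is nonzero for large $c$.
\end{proof}

\begin{proposition}\label{cyl}
If $\alpha$ is a null combination supported on regular profiles, then
$$
\tfrac12\,\alpha\big[\log|D_1(T,\cdot)|-\log|D_0(T,\cdot)|\big]=-T\,\alpha[x]+O_\alpha(1),
$$
uniformly in $T$.
\end{proposition}

\begin{proof}
Fix $\nu$. Since $\Pi_N$ commutes with $G_\nu\in\mathcal C_4$, we have $G_\nu V^N\to G_\nu V$ in $\mathcal C_4$. Restrict all operators to the range of $\Pi_N$, of dimension $2d$ say, and let $F_N(m)$ be the determinant of $P\ee^{TH^N}P$ on the range of $P$. Apply Lemma \ref{app} in the variable $t$, with $N_0=P$ and $N_1=I-P$. As $\tr H^N=0$, we have $\det(P+(I-P)\ee^{-TH^N})=F_N(m)$. Passing from $\dt2$ to $\dt4$ changes the logarithm of the modulus by a cubic, so
\begin{equation}\label{DF}
\alpha[\log|D_\nu(T,\cdot)|]=\lim_{N\to\infty}\alpha[\log F_N].
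\end{equation}

Let $s_1^N\le\dots\le s_d^N$ be the singular values of $B^N=\Pi_NB\Pi_N$. Put $\mathcal E_N=\sum_js_j^N$, and subtract $2s_1^N$ from this in the exceptional case. We claim that for regular $m$ and large $N$,
\begin{equation}\label{sandwich}
\det\big(I-P(P-Q^N)^2P\big)\,\ee^{T\mathcal E_N}\le F_N(m)\le\ee^{T\mathcal E_N}.
\end{equation}
For $m=0$ there is equality throughout. Otherwise, expand in an eigenbasis of $H^N$ by the Cauchy--Binet formula. This writes $F_N$ as a convex combination of the numbers $\ee^{T\mathcal E}$, where $\mathcal E$ runs over the sums of $d$ of the $2d$ eigenvalues $\pm s_j^N$. The weight of such a choice is the determinant of $PQ'P$ on the range of $P$, where $Q'$ projects onto the chosen eigenvectors. The choice $Q'=Q^N$ gives the lower bound. The upper bound is clear outside the exceptional case.

In the exceptional case $\mathcal E_N$ is the second largest sum, so we must show that the largest has weight zero. Regard $B^N$ as a real matrix acting on real trigonometric polynomials. Along the segment of profiles from $m$ to $\bar m$ the operator $B$ is invertible. By resolvent convergence, so is $B^N$ for large $N$. Hence $\det B^N$ has the sign of $\bar m\prod_{n=1}^N(\bar m^2+n^2)$, which is negative. Its orthogonal polar factor $U^N$ thus has determinant $-1$, while $\det U_0=1$. So $U_0f=-U^Nf$ for some $f\ne0$. The vector $(f,U_0f)$ lies in the range of $P$ and in the negative spectral subspace of $H^N$. The weight in question therefore vanishes, and (\ref{sandwich}) is proved.

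It remains to find the limit of $\alpha[\mathcal E_N]$. Let $s_j^0$ be the singular values for $m=0$, and for $k>0$ set
$$
\varphi_N(m,k)=\sum_{j=1}^d\log\frac{(s_j^N)^2+k^2}{(s_j^0)^2+k^2}=\log\det\big(I+(H_0+ik)^{-1}V^N\big).
$$
Then $\sum_j(s_j^N-s_j^0)=\frac1\pi\int_0^\infty\varphi_N\,dk$. Under $\alpha$ the last determinant may be replaced by $|\dt2|$ or by $|\dt4|$.

The first replacement gives the limit for fixed $k$. After a constant change of basis, the equation $(H+ik)y=0$ is the system (\ref{hill}). Also $\det(Y(2\pi)\pm I)=2\pm\Delta_m(k)$. Lemma \ref{app}, now applied in the variable $\theta$, yields
$$
\lim_{N\to\infty}\alpha[\varphi_N(\cdot,k)]=\sum_m\alpha(m)\log\big(\Delta_m(k)+2(-1)^\nu\big).
$$

The second replacement shows that, for a suitable $k_0$,
$$
|\alpha[\varphi_N(\cdot,k)]|\le C\|(H_0+ik)^{-1}\|_4^4\le C'k^{-3},\qquad k\ge k_0,
$$
uniformly in $N$. For $k\le k_0$, use $|s_j^N-s_j^0|\le\|m\|_\infty$ and $s_j^0=j/2+O(1)$. The $j$-th term of $\partial_k\varphi_N$ is at most $2/k$ in modulus, and is $O(j^{-3})$ for large $j$. As $\alpha[\varphi_N(\cdot,k_0)]$ is bounded, we get $|\alpha[\varphi_N(\cdot,k)]|\le C(1+|\log k|)$ on $(0,k_0]$.

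Dominated convergence therefore applies. Since $s_1^N\to\lambda(m)$ for $\nu=1$, we obtain
$$
\lim_{N\to\infty}\alpha[\mathcal E_N]=\frac1\pi\int_0^\infty\sum_m\alpha(m)\log\big(\Delta_m(k)+2(-1)^\nu\big)\,dk-2\nu\,\alpha[\lambda\mathbf 1_{\{\bar m<0\}}].
$$
By (\ref{DF}), (\ref{sandwich}) and Lemma \ref{regular}(a), $\alpha[\log|D_\nu(T,\cdot)|]$ differs from $T$ times this limit by at most $\sum_m|\alpha(m)\log\omega_\nu(m)|$. Subtract the case $\nu=0$ from the case $\nu=1$ and compare with (\ref{x}).
\end{proof}

\section{Limit theorems}

So far the effect of an annulus is known only modulo cubics. We remove this ambiguity by comparison with large positive profiles.

\begin{proposition}\label{annulus}
If $m$ is regular, then
$$
\lim_{T\to\infty}\ \limsup_{r\to\infty}\ \Big|\frac1T\log\rho_{r,T}(m)+x(m)-\frac18\Big|=0 .
$$
\end{proposition}

\begin{proof}
Write $\Phi_{r,T}(m)$ for the expression inside the modulus, so that $\Phi_{r,T}(0)=0$. Let $m'\ge0$ be any profile, and let a superscript $c$ denote critical quantities. Apply monotonicity and (\ref{up}) to the perturbed model, and (\ref{low}) to the critical one. For large $r$ this gives
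$$
1\le\rho_{r,T}(m')\le\frac{M^c_r\;q^c(\ee^Tr,R(r))}{M^c_{R(r)}}\le C\,\frac{M_r^c}{M^c_{\ee^Tr}}\le C'\ee^{T/8}.
$$
Together with Proposition \ref{p2}, we conclude that
\begin{equation}\label{apriori}
\limsup_{r\to\infty}|\Phi_{r,T}(m')|\le C_*\qquad(m'\ge0,\ T\ge2),
\end{equation}
where $C_*$ depends neither on $T$ nor on $m'$.

Choose distinct $c_1,\dots,c_4$ with $m+c_l\ge1$. Let $\beta_l$ be the Lagrange weights for which $f(0)=\sum_l\beta_lf(c_l)$ for all polynomials $f$ of degree at most three. Choose numbers $\gamma_{iu}$ with $\sum_{u=1}^4\gamma_{iu}u^j=\delta_{ij}$ for $1\le i\le3$ and $0\le j\le3$. For every cubic $p$ and every $a\ge1$,
$$
p(m)-p(0)=\sum_{i=1}^3\sum_{l=1}^4\beta_l\,p_i(m+c_l)
=\sum_{i=1}^3\sum_{l,u=1}^4a^{-i}\beta_l\gamma_{iu}\,p\big(ua(m+c_l)\big).
$$
This identity defines a null combination $\alpha$. It gives weight $1$ to $m$ and weight $-1$ to $0$. Its remaining weights sit on profiles bounded below by $1$, and their absolute values sum to at most $C_m/a$. All these profiles are regular by Lemma \ref{regular}(b).

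By Propositions \ref{lattice} and \ref{cyl}, $\lim_r\alpha[\Phi_{r,T}]=O_{m,a}(1/T)$. With (\ref{apriori}) we get
$$
\limsup_{r\to\infty}|\Phi_{r,T}(m)|\le C_mC_*/a+O_{m,a}(1/T).
$$
Let $T\to\infty$ and then $a\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
First take the couplings $K[m]$ with $m$ regular. Apply Lemma \ref{glue} at the radii $r$ and $\ee^Tr$ to the numerator and denominator of $\rho_{r,T}(m)$. For large $r$ this gives
$$
\log\rho_{r,T}(m)=\log\frac{q(r,\ee^Tr)}{q^c(r,\ee^Tr)}+O_m(1).
$$
Apply the lemma again at the radii $R_j=\ee^{jT}$, for $j$ at least some $j_0=j_0(m,T)$. We obtain
$$
\log\frac{M_{R_n}}{M^c_{R_n}}=\sum_{j=j_0}^{n-1}\log\rho_{R_j,T}(m)+O_m(n)+O_{m,T}(1),
$$
where the constant in $O_m(n)$ does not depend on $T$. Divide by $\log R_n=nT$, and use the monotonicity of $M_R$ between consecutive radii. Since $M_R^c\sim CR^{-1/8}$,
$$
\limsup_{R\to\infty}\Big|\frac{\log M_R}{\log R}+x(m)\Big|\le\limsup_{r\to\infty}|\Phi_{r,T}(m)|+O_m(1/T).
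$$
The right side tends to zero as $T\to\infty$, by Proposition \ref{annulus}.

Now let $m$ be any profile and let $K$ satisfy (\ref{K}). By Lemma \ref{regular}(c) there are arbitrarily small $\delta>0$ for which both $m\pm\delta$ are regular. We have $K_e[m-\delta]\le K_e\le K_e[m+\delta]$ for all but finitely many edges. Hence
$$
R^{-x(m-\delta)+o(1)}\le M_R\le R^{-x(m+\delta)+o(1)},
$$
and Proposition \ref{p2}(iii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $M_R(\eta)$ and $q_\eta$ for the quantities with couplings $K_e+\eta$. Choose $C_1\ge1$ so that, with $\ell=C_1/\eta$, we have $K_e+\eta\ge K_c+\eta/2$ outside $E_\ell$ for small $\eta$.

For $0<\delta<1$ we have $M_\ell(0)\le M_\ell(\eta)\le M_{\delta/\eta}(\eta)$, and $K_e+\eta\le K_e+\delta/|e|$ on $E_{\delta/\eta}$. Apply Theorem \ref{thm1} to the profiles $m$ and $m+4\delta$, and let $\delta\to0$. This gives $M_\ell(\eta)=\eta^{x(m)+o(1)}$. By Lemma \ref{glue},
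$$
c\,M_\ell(\eta)\,q_\eta(\ell,\infty)\le M_\infty(\eta)\le M_\ell(\eta).
$$

Let a tilde refer to the constant coupling $K_c+\eta/2$. The argument just given shows that $\tilde M_\ell=\eta^{1/8+o(1)}$, and Yang's formula \cite{Ya} gives $\tilde M_\infty\sim C\eta^{1/8}$. By monotonicity and (\ref{up}),
$$
q_\eta(\ell,\infty)\ge\tilde q(\ell,\infty)\ge\tilde M_\infty/\tilde M_\ell=\eta^{o(1)} .
$$
The theorem follows.
\end{proof}

\appendix
\section{Appendix: On determinants of first-order systems}

The following formula of Jost--Pais type is well known; see \cite{GM}. We include the short proof.

Let $A_0,N_0,N_1$ be square matrices and $W$ a bounded matrix function on $[0,\ell]$. Let $Y_W$ solve $Y'+(A_0+W)Y=0$ with $Y(0)=I$, and put $\Theta(W)=N_0+N_1Y_W(\ell)$. Suppose that $\Theta(0)$ is invertible. Let $G$ be the inverse of $d/ds+A_0$ under the boundary condition $N_0y(0)+N_1y(\ell)=0$.

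\begin{lemma}\label{app}
There is a linear functional $\Lambda$ such that
$$
\dt2(I+GW)=\ee^{\Lambda(W)}\,\frac{\det\Theta(W)}{\det\Theta(0)} .
$$
\end{lemma}

\begin{proof}
Let $G_+$ be the inverse of $d/ds+A_0$ under the condition $y(0)=0$. Then $G=G_+-F$, where
$$
(Ff)(s)=Y_0(s)\,\Theta(0)^{-1}N_1(G_+f)(\ell)
$$
has finite rank. The operator $G_+W$ is a Hilbert--Schmidt Volterra operator, so $\dt2(I+G_+W)=1$. The product rule for regularized determinants gives
$$
\dt2(I+GW)=\ee^{\tr FW}\det\big(I-(I+G_+W)^{-1}FW\big).
$$
Now $(I+G_+W)^{-1}Y_0=Y_W$ and $G_+WY_W=Y_0-Y_W$. The last determinant therefore equals
$$
\det\Big(I-\Theta(0)^{-1}N_1\big(Y_0(\ell)-Y_W(\ell)\big)\Big)=\det\big(\Theta(0)^{-1}\Theta(W)\big).
$$
Take $\Lambda(W)=\tr FW$.
\end{proof}

\end{document}
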